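\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Linnik Phenomenon for Maass Forms\\ by a Positive Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract:} Motohashi \cite{M} proved that an exceptional zero of a
Dirichlet $L$-function repels the zeros of the Hecke $L$-functions of Maass
cusp forms. We derive his theorem, stated at the close of the fourth section,
from the positivity of one explicit kernel and one shift of contour. The proof
needs no sieve, mollifier, power sum or sum over zeros, and only the trivial
bound for individual Hecke eigenvalues. All constants are effective, and they
are absolute unless a dependence is indicated.

\section{Introduction.}

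Let $T$ be sufficiently large. By the theorem of Landau and Page, if $a_0>0$ is
a small enough constant, then the $L$-functions of the primitive Dirichlet
characters of conductor at most $T$ have between them at most one zero in the
region
\begin{equation}\label{region}
\Re s\ge 1-\frac{a_0}{\log T},\qquad |\Im s|\le T .
\end{equation}
Such a zero is called $T$-exceptional and is denoted by $\beta_T$. It lies in
the real interval $(0,1)$ and belongs to a real non-principal character
$\chi_T$. Linnik \cite{Li} showed that, for a suitable $a_0$, every other zero
$\beta+i\gamma$, $|\gamma|\le T$, of these $L$-functions then satisfies
\begin{equation}\label{linnik}
\beta\le 1-\frac{a_0}{\log T}\log\frac{a_0e}{(1-\beta_T)\log T}.
\end{equation}
The theorem of \cite{M} says that \eqref{linnik} also holds for the zeros of
the $L$-functions of Hecke--Maass cusp forms on $\mathrm{PSL}(2,\mathbb Z)$
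with spectral parameter at most $T$.

What makes \eqref{linnik} delicate is that no extra power of $\log T$ may be
lost beside $1-\beta_T$. Two methods are in common use. One is Tur\'an's power
sum method, applied to a sum over all the zeros; see \cite[Chapter 9]{Mon}, and
\cite{Mor}, \cite{Th} for Rankin--Selberg $L$-functions. The other, which goes
back to Jutila \cite{Ju} and Motohashi \cite{M77}, detects the zero with the
help of Selberg's sieve; \cite{BGTZ} is a recent account. The proof in \cite{M}
is of the second kind, with quasi-characters and a large sieve inequality
adapted to the cusp form. The log-free density theorem of Brumley, Thorner and
Zaman \cite{BTZ}, which gives repulsion in much greater generality, uses both
power sums and a sieve.

There is now a third route. The recent preprint \cite{OAI}, simplified by Kerr
\cite{Ke} and Granville \cite{Gr} among others, shows that $\beta_T$ does not
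exist when $a_0$ is small enough, so that any statement of this type holds
vacuously. These arguments combine estimates for the primes on which a real
character takes a given value with an auxiliary polynomial or determinant and a
zero estimate, as in transcendence theory. We make no use of them. What we
offer is a shorter proof, not a new zero-free region.

Our argument has two steps. Given a zero $\beta+i\gamma$, we write down a
Dirichlet series $H(s)$ with non-negative coefficients for which
\begin{equation}\label{idea}
H(s)\cdot\frac{(s-1)^2}{(s-\beta_T)^2(s-\beta)}
\end{equation}
is entire. We then observe that if \eqref{linnik} fails, the rational factor
here is the Laplace transform of a function which stays positive on a long
interval. This produces a sum of non-negative terms whose contour integral has
no residue, and which is therefore smaller than its own first term.

The first step is not new. The series $H$ is modelled on the product
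$\zeta^2(s)\zeta(s+i\gamma)\zeta(s-i\gamma)$ of Ingham \cite{In}, automorphic
versions of which are standard; see \cite{HR}, \cite{HT}. Its second zero at
$\beta_T$ comes from the holomorphy of the twisted symmetric square
$L$-function, proved by Gelbart and Jacquet \cite{GJ}. The same published
theorem is quoted in \cite{M}, and the idea of using it to obtain this zero is
taken from there; nothing proved in \cite{M} is needed. In the second step,
letting a real zero cancel a pole of the kernel and keeping only the term $n=1$
is the device of Goldfeld's proof of Siegel's theorem \cite{Go}. Harcos and
Thorner \cite{HT} apply Siegel's method to vertically shifted products, and
Pintz \cite{Pi} treats the repulsion of zeros by elementary means. The point
which we believe to be new is the kernel in \eqref{idea}: it removes the pole
together with the zeros, so that no residue has to be estimated and no
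logarithm is lost.

\section{Automorphic $L$-functions.}

Let $V$ be a Hecke invariant irreducible cuspidal subspace of
$L^2(\mathrm{PSL}(2,\mathbb Z)\backslash\mathrm{PSL}(2,\mathbb R))$ in the
unitary principal series. It is generated by a Maass cusp form with Laplace
eigenvalue $\frac14-\nu_V^2$, $\nu_V\in i\mathbb R$, and with real Hecke
eigenvalues $\tau_V(n)$. For a prime $p$ write
$\tau_V(p)=\alpha_p+\alpha_p^{-1}$. The cusp form is bounded, and the $p$-th
Hecke operator is $p^{-1/2}$ times a sum of $p+1$ translations. Hence
$|\tau_V(p)|\le p^{1/2}+p^{-1/2}$, that is, $|\alpha_p^{\pm1}|\le p^{1/2}$.

For $m=0,1,2$ and a real primitive character $\psi$ of conductor $q\ge1$, put
\begin{equation}\label{euler}
L_m(s,\psi)=\prod_p\prod_{j=0}^m
\Big(1-\frac{\psi(p)\alpha_p^{m-2j}}{p^s}\Big)^{-1},\qquad \Re s>2 .
\end{equation}
Thus $L_0(s,\psi)=L(s,\psi)$, the Hecke $L$-function is $L(s;V)=L_1(s,1)$, and
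$L_2(s,\psi)$ is the twisted symmetric square $L$-function. We use the
following standard facts; see \cite[Chapter 5]{IK}.

\begin{itemize}
\item[(a)] Each $L_m(s,\psi)$ is entire, apart from the simple pole of
$L_0(s,1)=\zeta(s)$ at $s=1$, and grows at most polynomially as
$|\Im s|\to\infty$ in any vertical strip.
\item[(b)] For some $\epsilon=\epsilon(m,\psi,V)\in\{0,1\}$, the function
\[
\Lambda_m(s,\psi)=(q/\pi)^{(m+1)s/2}L_m(s,\psi)
\prod_{j=0}^m\Gamma\big(\tfrac12(s+\epsilon+(m-2j)\nu_V)\big)
\]
satisfies $\Lambda_m(s,\psi)=\pm\Lambda_m(1-s,\psi)$, and it is entire if
$m\ge1$.
\item[(c)] $L(s;V)\ne0$ for $\Re s>1$.
\end{itemize}

\noindent
For $m=2$, (a) and (b) come from \cite[Theorem 9.3]{GJ}. That theorem requires
that $V$ be isomorphic to none of its twists by non-trivial characters, which
is so because $V$ is unramified at every prime. For the same reason the
conductor is $q^{m+1}$ and the Euler factors at $p\mid q$ are equal to $1$.

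We need a uniform bound on one line only. By \eqref{euler} we have
$|L_m(3-it,\psi)|\le\zeta(2)^3$, and Stirling's formula gives
\[
\Gamma\big(\tfrac12(3+\epsilon-iy)\big)\big/
\Gamma\big(\tfrac12(-2+\epsilon+iy)\big)\ll(1+|y|)^{5/2},\qquad y\in\mathbb R.
\]
In the functional equation we pair the $j$-th gamma factor on one side with the
$(m-j)$-th on the other, and obtain
\begin{equation}\label{bound}
L_m(-2+it,\psi)\ll\big(T(T+|t|)\big)^{5(m+1)/2},\qquad q\le T,\quad|\nu_V|\le T.
\end{equation}

\section{A positive kernel.}

This section is independent of automorphic forms.

\medskip\noindent
{\bf Lemma.} {\it Let $0<\kappa\le1$, $0\le\delta\le2$ and $A\ge1$. Let
$H(s)=\sum_{n\ge1}h(n)n^{-s}$ converge at $s=3$, with $h(1)=1$ and all
$h(n)\ge0$. Suppose that
\begin{equation}\label{F}
F(z)=H(1+z)K(z),\qquad K(z)=\frac{z^2}{(z+\kappa)^2(z+\delta)},
\end{equation}
continues to an entire function of polynomial growth in the strip
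$-3\le\Re z\le2$, and that
\begin{equation}\label{hyp}
H(-2+it)\ll T^A(1+|t|)^A,\qquad t\in\mathbb R.
\end{equation}
Put $X=(A+1)\log T$. Then
\begin{equation}\label{conc}
4\kappa X>e^{-\delta X},
\end{equation}
provided $T$ exceeds an effective bound which depends only on $A$ and on the
constant implied in \eqref{hyp}.}

\medskip\noindent
{\it Proof\/}. Since
\[
K(z)=\frac1{z+\delta}\Big(1-\frac{2\kappa}{z+\kappa}
+\frac{\kappa^2}{(z+\kappa)^2}\Big),
\]
we have $K(z)=\int_0^\infty k(u)e^{-zu}du$ for $\Re z>0$, with the bounded
function
\begin{equation}\label{k}
k(u)=e^{-\delta u}-\int_0^u(2\kappa-\kappa^2v)e^{-\kappa v-\delta(u-v)}dv
\ \ge\ e^{-\delta u}-2\kappa u .
\end{equation}
Therefore, with absolute convergence on $\Re z=2$,
\begin{equation}\label{S}
F(z)=\int_0^\infty S(u)e^{-zu}du,\qquad
S(u)=\sum_{n\le e^u}\frac{h(n)}{n}\,k(u-\log n).
\end{equation}

Suppose that \eqref{conc} is false. Then \eqref{k} gives
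$k(u)\ge\frac12e^{-\delta X}\ge\frac12e^{-2X}$ for $0\le u\le X$. In this range
every term of $S(u)$ is non-negative, and the term $n=1$ yields
\begin{equation}\label{lower}
S(u)\ge\tfrac12e^{-2X},\qquad 0\le u\le X.
\end{equation}

Fix a smooth function $w\ge0$ supported in $[-1,0]$ with integral $1$, and put
$W(z)=\int w(v)e^{zv}dv$. This is entire, and in vertical strips it decays
faster than any power of $|z|$. Fourier inversion gives
$w(v)=\frac1{2\pi i}\int_{(2)}W(z)e^{-zv}dz$. As $X\ge1$, it follows from
\eqref{lower} and \eqref{S} that
\begin{equation}\label{int}
\tfrac12e^{-2X}\le\int_0^\infty S(u)w(u-X)\,du
=\frac1{2\pi i}\int_{(2)}F(z)W(z)e^{zX}dz .
\end{equation}
The integrand is entire and decays rapidly in the strip, so we may move the
line to $\Re z=-3$. There $K(z)\ll1$, and by \eqref{hyp} the integral is
$\ll T^Ae^{-3X}$. Thus $T^{A+1}=e^X\ll T^A$, which is impossible for large $T$.
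This proves the lemma.

\section{Repulsion of zeros.}

Assume that $\beta_T$ exists and that $|\nu_V|\le T$. Let
$L(\beta+i\gamma;V)=0$ with $|\gamma|\le T$. By (c) we have $\beta\le1$. It is
enough to prove \eqref{linnik} when $\beta\ge-1$. Indeed, (b) supplies one zero
of this kind, the trivial zero $\nu_V-\epsilon$, and \eqref{linnik} for that
zero implies it for all zeros further to the left. So we put
\[
\kappa=1-\beta_T\in(0,1),\qquad \delta=1-\beta\in[0,2],
\]
and check the hypotheses of the lemma for
\begin{equation}\label{H}
H(s)=\prod_{\psi\in\{1,\chi_T\}}
L_0(s,\psi)^2\,L_1(s+i\gamma,\psi)\,L_1(s-i\gamma,\psi)\,L_2(s,\psi).
\end{equation}

First, the number $a=a(p^l)=\alpha_p^l+\alpha_p^{-l}$ is real, being a
polynomial in $\tau_V(p)$ with integer coefficients. The sum
$\sum_{j=0}^m\alpha_p^{(m-2j)l}$ equals $1$, $a$, $a^2-1$ for $m=0,1,2$
respectively, and
\[
2+ap^{-il\gamma}+ap^{il\gamma}+(a^2-1)=|a+p^{il\gamma}|^2 .
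\]
Hence \eqref{euler} gives, for $\Re s>2$,
\begin{equation}\label{log}
H(s)=\exp\bigg(\sum_p\sum_{l\ge1}
\frac{\big(1+\chi_T(p^l)\big)\,|a(p^l)+p^{il\gamma}|^2}{l\,p^{ls}}\bigg).
\end{equation}
Expanding the exponential, we see that $H(s)$ is a Dirichlet series convergent
at $s=3$, with $h(1)=1$ and $h(n)\ge0$.

Second, the function \eqref{F} is
\[
F(z)=\big(z\zeta(1+z)\big)^2
\bigg(\frac{L(1+z,\chi_T)}{z+\kappa}\bigg)^2\,
\frac{L(1+z+i\gamma;V)}{z+\delta}\,E(z),
\]
where $E(z)$ is the product of the five remaining $L$-functions in \eqref{H} at
$s=1+z$. By (a), each of the four factors displayed is entire and of polynomial
growth in vertical strips. This remains true if $\delta=\kappa$ or $\delta=0$.

Third, the degrees $m+1$ of the factors in \eqref{H} add up to $18$. Since
$|\gamma|\le T$, the bound \eqref{bound} gives
\[
H(-2+it)\ll\big(T(T+|t|)\big)^{45}\le T^{90}(1+|t|)^{45}.
\]

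The lemma now applies with $A=90$, and shows that
\begin{equation}\label{main}
364\,(1-\beta_T)\log T>T^{-91(1-\beta)} .
\end{equation}
Let $0<a_0\le10^{-3}$, so that $1/a_0>91$ and $a_0e<1/364$. Taking logarithms
in \eqref{main}, and recalling that $\beta\le1$, we find
\[
\frac{(1-\beta)\log T}{a_0}\ge91(1-\beta)\log T
>\log\frac{a_0e}{(1-\beta_T)\log T},
\]
which is \eqref{linnik}. We have proved the theorem of \cite{M}, in the
following form.

\medskip\noindent
{\bf Theorem.} {\it Let $T$ exceed an effectively computable absolute constant,
and suppose that the $T$-exceptional zero $\beta_T$ exists. Let $V$ be any
Hecke invariant irreducible cuspidal representation in the unitary principal
series with $|\nu_V|\le T$. Then every zero $\beta+i\gamma$ of $L(s;V)$ with
$|\gamma|\le T$ satisfies \eqref{linnik}, and any $a_0\in(0,10^{-3}]$ is
admissible there.}

\section{Remarks.}

The single logarithm in \eqref{main} has a visible source, namely the term
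$2\kappa u$ in \eqref{k}. It is the cost of exchanging the two poles of $H$ at
$1$ for the two zeros at $\beta_T$. These must be equal in number, and that is
the only role of \cite{GJ}. The square in \eqref{log} calls for the Rankin
convolution $\zeta(s)L_2(s,1)$, which brings the second pole, and its twist
$L(s,\chi_T)L_2(s,\chi_T)$ brings the second zero.

The power sum method could also be applied to the product \eqref{H}. It would
require, beyond the facts of Section 2, the Hadamard factorisation of $H$, an
estimate for a sum over its zeros, the higher derivatives of $H'/H$, and a
lower bound for power sums such as \cite[Chapter 9, Lemma 2]{Mon}. The
inequality \eqref{k} and the shift of contour in \eqref{int} take the place of
all four. We have not tried to make the numerical constants good.

The lemma applies to Dirichlet $L$-functions as well. Let $\xi\ne1,\chi_T$ be a
primitive character of conductor at most $T$, and let $\beta+i\gamma$,
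$|\gamma|\le T$, be a non-trivial zero of $L(s,\xi)$. Take
\[
H(s)=\prod_{\psi\in\{1,\chi_T\}}
L(s,\psi)^2L(s+i\gamma,\psi\xi)L(s-i\gamma,\psi\bar\xi).
\]
The square in \eqref{log} is replaced by $2+2\Re(\xi(p^l)p^{-il\gamma})\ge0$,
and $F$ is entire because the characters $\psi\xi$ are non-principal. Each of
the eight factors is $\ll(T^2(T+|t|))^{5/2}$ at $s=-2+it$, so that $A=90$ is
again admissible. Hence \eqref{main}, and with it Linnik's original inequality
\eqref{linnik}, holds for these zeros. This remark does not cover the zeros of
$\zeta(s)L(s,\chi_T)$, for which the shifted factors would bring further poles.

\end{document}
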